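# Succinctness of vectorial and unguarded fixed points in the modal μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that simultaneous fixed points make the modal μ-calculus exponentially more succinct, already on finite trees and even if equal subformulas are shared. We give a system of $n$ equations for which every equivalent formula has at least $2^{n-1}$ distinct fixed point subformulas, exactly the number produced by Bekić's elimination. We also show that some formulas of length $n$ have no guarded equivalent shorter than $2^{\Omega(n/\log^5 n)}$. These results answer two questions raised by Bruse, Friedmann and Lange and posed for formula length by Hella and Vilander. In the other direction, we show that one exponential in length suffices for both transformations. If subformulas are shared, guarded transformation is quasi-polynomial, and it is polynomial for each fixed alternation depth.

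## 1 Introduction

A property definable in the modal μ-calculus $\mathrm L_\mu$ can be written down in several ways. In an ordinary formula each fixed point operator binds one variable. In *vectorial form* an operator solves many equations at once, which gives essentially the same notation as hierarchical equation systems and alternating tree automata. One may also require formulas to be *guarded*, so that a modal operator separates each variable from its binder. These choices do not affect expressive power. The question is how much they affect succinctness.

The classical way to remove vectorial form is Bekić's elimination [1], which produces exponentially many subformulas. The guarded transformations in [17, 19] were originally claimed to be polynomial, but Bruse, Friedmann and Lange [3] showed that they are exponential too. They left open whether better transformations exist, and proved that removing vectorial form in polynomial time would solve parity games in polynomial time. This gives no lower bound on size, and polynomial algorithms for parity games have since been announced [25]. Kupke, Marti and Venema [18] found exponential gaps between size measures of particular formulas, without ruling out smaller equivalent formulas.

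Hella and Vilander [14] introduced a formula size game for $\mathrm L_\mu$ and used it to show that first-order logic is non-elementarily more succinct. They named two targets for further work: is there a polynomial transformation from vectorial form to $\mathrm L_\mu$, and is there one from $\mathrm L_\mu$ to its guarded fragment? Games of their type continue to give lower bounds for modal and temporal logics [21], but we know of no published superpolynomial lower bound for either question.

In this paper we show that the answer to both questions is no. For vectorial form, we give $n$ equations that require $2^{n-1}$ distinct fixed point subformulas, so Bekić's elimination is exactly optimal in this measure. We also give a system of size $O(n)$ over a fixed vocabulary that requires $2^{\Omega(n)}$ subformulas. The proofs rest on two facts. A formula with few fixed point subformulas has small *cycle rank*. And small cycle rank lets us build trees that agree on one more subformula at each level while still differing on the property in question.

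For guarded form, we show that a short unguarded formula can evaluate a monotone *circuit* at every step of a recursion. Any guarded equivalent then yields a monotone *formula* for the same Boolean function. A known separation of monotone circuits from monotone formulas gives the lower bound $2^{\Omega(n/\log^5 n)}$ on length.

We complement these bounds with new translations. Successive substitution may square the length at each step, so Bekić's elimination gives only a doubly exponential bound on length. We show that length $2^{O(n\log n)}$ suffices for every system of size $n$, whatever its fixed point alternation. As a consequence, guarded transformation is also singly exponential in length. Finally, if one counts distinct subformulas, as in [3], we reduce the cost of guarded transformation from exponential to $n^{O(\log(k+2))}$, where $k$ is the alternation depth.

The closest earlier lower bounds concern weaker formalisms or other measures. Ehrenfeucht and Zeiger [9] proved a $2^{n-1}$ bound for regular expressions, and Gruber and Holzer [13] derived such bounds from cycle rank. Carter, Ferrante and Thomborson [4] proved an exponential bound for making flow graphs reducible. Berwanger, Grädel and Lenzi [2] used a graph width measure to show that the variable hierarchy of $\mathrm L_\mu$ is strict. Our argument for guarded form was suggested by the fact that hazard-free circuits for monotone functions can be made monotone [15].

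The paper is organized as follows. Section 2 fixes notation. Section 3 studies the cycle rank of formulas, and Section 4 contains the bounds for vectorial form. Section 5 defines a game, which Section 6 applies to guarded form. Section 7 concludes.

## 2 Preliminaries

### Modal μ-calculus

We consider Kripke models with one accessibility relation over a finite set $\Phi$ of proposition symbols. The *label* of a point is the set of symbols true at it. Formulas are given by
$$\varphi::=\top\mid\bot\mid p\mid\neg p\mid X\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu X.\varphi\mid\nu X.\varphi$$
with the usual semantics. We count $\top$ and $\bot$ as literals. A *sentence* has no free variables. A formula is *guarded* if a modal operator lies between each bound occurrence of a variable and its binder in the syntax tree.

In *vectorial form* we may also take a component of the least or greatest simultaneous solution of equations $X_1=\varphi_1,\dots,X_n=\varphi_n$.

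### Formula size

The *length* $\mathrm{sz}(\varphi)$ is the number of nodes in the syntax tree of $\varphi$. This is the size measure of [14].

A formula is *well-named* if no variable is both free and bound, and each bound variable $X$ has exactly one subformula of the form $\mu X.\psi$ or $\nu X.\psi$. This subformula, the *binder* of $X$, may occur many times. As in [3, 18], we count subformulas only in well-named formulas. We write $\mathrm{sub}(\varphi)$ for the number of distinct subformulas and $\mathrm{fp}(\varphi)$ for the number of distinct binders.

Every formula can be made well-named without changing its length, and $\mathrm{fp}\le\mathrm{sub}\le\mathrm{sz}$. Logarithms are binary.

### Systems and evaluation games

A *system* is a finite directed graph, possibly with parallel edges, in which each vertex has a natural number as its *priority*. There are four kinds of vertices:

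- *leaves*, labelled by a literal or a variable, with no outgoing edge;
- *skip* vertices, with one outgoing edge;
- *modal* vertices, labelled $\Diamond$ or $\Box$, with one outgoing edge;
- vertices labelled $\vee$ or $\wedge$, with two outgoing edges.

The *size* of a system is its number of vertices. A system is *guarded* if every cycle contains a modal vertex.

Given a model and an interpretation of the variables, Eve and Adam play the *evaluation game* on pairs $(v,w)$ of a vertex and a point. Each move follows an edge out of $v$. Eve chooses the edge at $\vee$, and Adam at $\wedge$. At $\Diamond$ Eve, and at $\Box$ Adam, also replaces $w$ by a successor, and loses if there is none. At a leaf, Eve wins if and only if its label is true at $w$. She wins an infinite play if and only if the highest priority seen infinitely often is even.

We say that $v$ *holds* at $w$ if Eve wins from $(v,w)$. Each player has one positional strategy that wins from all of that player's winning positions [10]. A formula *defines* $v$ if it holds at the same points as $v$ in all models and under all interpretations.

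Systems are the parity formulas of [18]. Vectorial formulas and hierarchical equation systems translate to systems of linear size [3, 18].

A well-named sentence $\varphi$ gives an equivalent system $G_\varphi$. Its vertices are the subformulas of $\varphi$. Edges lead to immediate subformulas, and a *back edge* leads from each variable to its binder. Variables and binders are skip vertices. Binders get odd priorities for $\mu$ and even ones for $\nu$, with outer binders higher, and other vertices get priority $0$. If $\varphi$ has alternation depth $k$, the priorities can instead be chosen below $k+2$ [18]. Taking one vertex for each *occurrence* of a subformula gives the *syntax tree with back edges*.

We need three basic properties of evaluation games.

**Lemma 2.1.** *If some positions are made terminal and awarded to the player who wins from them, no position changes its winner. Likewise, no truth value changes if some edges into $v$ are redirected to a variable interpreted as the set of points where $v$ holds.*

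*Proof.* The winning strategies of both players remain winning. ∎

The next lemma is the usual game form of Bekić's principle.

**Lemma 2.2.** *Let $s$ be a non-leaf vertex whose priority $p$ is maximal among the non-leaf vertices reachable from $s$. Redirect all edges into $s$ to a new variable $X$, and suppose that $\theta$ defines $s$ in the new system. Then $s$ is defined in the original system by $\nu X.\theta$ if $p$ is even, and by $\mu X.\theta$ if $p$ is odd.*

*Proof.* Let $p$ be even; the other case is dual. By Lemma 2.1, the set where $s$ holds is a fixed point of $\theta$. Let $P$ be any fixed point and $w\in P$. From $(s,w)$, Eve follows her winning strategy for the new system with $X=P$, and restarts whenever the play returns to $s$. Each restart is at a point of $P$. She also wins the plays with infinitely many restarts, since $p$ is even and maximal. Hence $s$ holds throughout $P$. ∎

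For a set $U$ of vertices, the *$U$-type* of a point is the set of vertices in $U$ that hold there. Two points *agree on $U$* if they have the same $U$-type. The *type* is the $U$-type for the set of all vertices.

**Lemma 2.3.** *In a system without variable leaves, let $U\subseteq U'$, and let $K$ be the set of vertices of $U'$ with a successor outside $U$. Suppose that $w$ and $w'$ have the same label, agree on $K$, and have the same $U$-types among their successors. Then they agree on $U'$.*

*In particular, the type of a point is determined by its label and the set of types of its successors.*

*Proof.* A modal vertex of $U'$ lies in $K$ or has its successor in $U$. In both cases $w$ and $w'$ agree on it. They also agree on all leaves. Using Lemma 2.1, make terminal the positions whose vertex is modal or lies in $K$. The games that remain on $U'\times\{w\}$ and $U'\times\{w'\}$ are closed under moves and isomorphic. ∎

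## 3 The cycle rank of formulas

We recall a measure due to Eggan [8]. By a *component* we mean a strongly connected component.

**Definition 3.1.** The *cycle rank* $\mathrm{cr}(G)$ of a directed graph is $0$ if $G$ is acyclic. If $G$ is strongly connected and has a cycle, then $\mathrm{cr}(G)=1+\min_v\mathrm{cr}(G-v)$, and a vertex attaining the minimum is a *pivot*. Otherwise $\mathrm{cr}(G)$ is the largest cycle rank of a component.

Cycle rank does not increase when passing to subgraphs. The following lemma is an analogue of the bound for regular expressions in [13], now with shared subformulas.

**Lemma 3.2.** *If $\varphi$ is a well-named sentence and $G_\varphi$ has a cycle, then $\mathrm{cr}(G_\varphi)\le 1+\log\mathrm{fp}(\varphi)$.*

*Proof.* Say that $u$ *dominates* $v$ if every path from $\varphi$ to $v$ contains $u$. This is a partial order.

A path from $\varphi$ without repeated vertices uses no back edge. Indeed, before its first back edge it descends through subformulas to a variable, so it has already passed the binder of that variable. It follows that each binder dominates its variable.

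Let $C$ be a strongly connected set of vertices containing a cycle, and let $h$ be a longest formula in $C$. Every edge from $C$ into $h$ is a back edge, so $h$ is a binder. We claim that $h$ dominates all of $C$. Otherwise some edge in $C$ leads from a vertex $u$ not dominated by $h$ to a dominated vertex, which can only be $h$ itself. This edge is a back edge, so $h$ dominates $u$, a contradiction. We call $h$ the *head* of $C$.

We prove $\mathrm{cr}(C)\le1+\log b$ by induction on the number $b$ of binders in $C$. Call a binder of $C$ *heavy* if it dominates more than $b/2$ binders of $C$. The head is heavy. Choose a heavy $y$ that dominates no other heavy binder.

Let $C'$ be a component of $C-y$ with a cycle. Since $C'$ is strongly connected and avoids $y$, either all or none of its vertices are dominated by $y$. In the first case the head of $C'$ is not heavy, so $C'$ has at most $b/2$ binders. In the second case it has fewer than $b/2$, because $y$ is heavy. Thus $\mathrm{cr}(C-y)\le\log b$, and the claim follows. ∎

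The next lemma is a form of the known fact that cycle rank bounds directed pathwidth [12].

**Lemma 3.3.** *The vertices of a directed graph $G$ can be listed as $u_1,\dots,u_N$ so that the following holds. Let $U_t=\{u_1,\dots,u_t\}$, and let $K_t$ be the set of vertices of $U_t$ with a successor outside $U_{t-1}$. Then $|K_t|\le\mathrm{cr}(G)$ for all $t$.*

*Proof.* We use induction on $N$. A single vertex without a loop is trivial. If $G$ is strongly connected and has a cycle, list a pivot first and the other vertices by induction. The pivot adds at most one element to each $K_t$.

Otherwise, list the components one after another, each by induction, so that edges between components lead from later to earlier ones. Then $K_t$ is the corresponding set for the component of $u_t$. ∎

## 4 Succinctness of vectorial form over $\mathrm L_\mu$

We first prove an exact bound in terms of the number of equations. We then make the system linear in size, and finally prove the upper bound on length.

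### 4.1 Optimality of Bekić's elimination

Take proposition symbols $e_i,p_i,q_{ij}$ for $1\le i,j\le n$. Let $E_n$ be the component $X_1$ of the least solution of
$$X_i=e_i\vee\bigvee_{j=1}^n\big(q_{ij}\wedge\Diamond(p_i\wedge X_j)\big),\qquad 1\le i\le n.$$
The label of a point determines which variable is read at each successor. The successor itself does not have this information.

**Lemma 4.1.** *If a system without variable leaves has a vertex equivalent to $E_n$ on finite trees, then its cycle rank is at least $n$.*

*Proof.* Suppose that the cycle rank is less than $n$, and take $U_t$ and $K_t$ from Lemma 3.3. We evaluate trees at their roots. We prove the following by induction on $t$.

> $(*)_t$ For each $i$ there are finite trees $A_i,B_i$ and an index $j(i)$ such that both roots satisfy $p_i$ and no other $p_k$, the trees agree on $U_t$, and $X_{j(i)}$ holds in $A_i$ but not in $B_i$.

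For $t=0$, take single points with labels $\{p_i,e_1\}$ and $\{p_i\}$, and let $j(i)=1$.

Assume $(*)_{t-1}$. For each $i$ and $z\in\{0,1\}^n$, form a tree $T_{i,z}$ whose root has the label
$$\{p_i\}\cup\{q_{k,j(k)}\mid 1\le k\le n\}.$$
The root has $n$ subtrees. The $k$th is $A_k$ if $z_k=1$, and $B_k$ otherwise. Then $X_k$ holds in $T_{i,z}$ if and only if $z_k=1$.

For fixed $i$, these $2^n$ trees have the same root label and the same $U_{t-1}$-types among the successors of the root. Since $|K_t|<n$, two of them, $T_{i,z}$ and $T_{i,z'}$ with $z\ne z'$, agree on $K_t$. By Lemma 2.3 they agree on $U_t$. Taking as the new $j(i)$ a coordinate where $z$ and $z'$ differ proves $(*)_t$.

Finally, apply the construction once more to the trees of $(*)_N$. By Lemma 2.3, all the trees $T_{1,z}$ have the same type. But $E_n$ holds in $T_{1,z}$ exactly when $z_1=1$, a contradiction. ∎

**Theorem 4.2.** *Every well-named sentence $\varphi$ equivalent to $E_n$ on finite trees has $\mathrm{fp}(\varphi)\ge2^{n-1}$. This bound is attained.*

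*Proof.* Lemmas 4.1 and 3.2 give $n\le1+\log\mathrm{fp}(\varphi)$.

For the converse, recall Bekić's elimination, and let $a_n$ be the number of binders it uses for all components of $n$ equations. Solve the last $n-1$ equations with $X_1$ as a parameter, substitute the solutions into the first equation, and bind $X_1$. This defines the first component with $1+a_{n-1}$ binders. Substituting the result into a renamed copy of the solutions gives the other components. Hence $a_n=2a_{n-1}+1=2^n-1$, and the first component uses $2^{n-1}$ binders. ∎

### 4.2 A system of linear size

The system $E_n$ has quadratic length and a growing vocabulary. To remove both features, we need a small circuit that turns large sets of values into all values.

Spielman [23] constructed binary linear codes of constant rate and constant relative distance that are encoded by linear-size circuits of XOR gates. By padding, and by repeating output bits, we obtain a constant $a$ with the following property. For every $\ell\ge1$ and $n=a\ell$, there is a linear map $C:\mathbb F_2^\ell\to\mathbb F_2^n$, computed by $O(n)$ XOR gates, such that $Cu$ has at least $4\ell$ ones whenever $u\neq0$.

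Reversing the wires gives a circuit of size $O(n)$ for the transpose $C^{\mathsf T}$. Thus the function
$$f(x,y)=C^{\mathsf T}(x_1y_1,\dots,x_ny_n)$$
has a circuit of size $O(n)$. The next lemma is the standard argument for bilinear two-source extractors [5, 7].

**Lemma 4.3.** *If $A,B\subseteq\mathbb F_2^n$ each have at least $2^{n-\ell}$ elements, then $f(A\times B)=\mathbb F_2^\ell$.*

*Proof.* Let $u\ne0$. Since $u\cdot f(x,y)=\sum_i(Cu)_ix_iy_i$, the matrix with entries $(-1)^{u\cdot f(x,y)}$ is a tensor product of $n$ matrices of order two. At least $4\ell$ factors are Hadamard matrices, of norm $\sqrt2$, and the others have norm $2$. So its norm is at most $2^{n-2\ell}$.

Its average over $A\times B$ therefore has absolute value at most $2^{n-2\ell}/\sqrt{|A||B|}\le2^{-\ell}$. By Fourier inversion, $f$ takes each value on a fraction at least $2^{-\ell}\big(1-(2^\ell-1)2^{-\ell}\big)>0$ of $A\times B$. ∎

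Let $\Phi=\{p_1,\dots,p_{2a},q,r\}$. We assign a *value* in $\{0,1\}^n$ to each point $w$ of a finite tree. Let $x^j$ be the coordinatewise disjunction of the values of the successors of $w$ that satisfy $p_j$.

- If $q$ holds at $w$, its value is the concatenation of $f(x^1,x^2),\dots,f(x^{2a-1},x^{2a})$.
- Otherwise its value is the truth value of $r$ followed by the first $n-1$ bits of $x^1$.

This rule is computed by a circuit of size $O(n)$. Introduce two variables for each gate, one for its value and one for the negated value. Each variable has an equation of constant length, positive in the variables of the preceding gates. If $X_i$ and $\bar X_i$ belong to output $i$, the equations for the input $x^j_i$ have right-hand sides
$$\Diamond(p_j\wedge X_i)\qquad\text{and}\qquad\Box(\neg p_j\vee\bar X_i).$$
By induction on height and along the circuit, every solution gives the intended values on finite trees. Let $H_n$ be the component $X_1$ of the least solution. It is a vectorial sentence of length $O(n)$.

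**Theorem 4.4.** *Every well-named sentence $\varphi$ equivalent to $H_n$ on finite trees has $\mathrm{fp}(\varphi)\ge2^{n/a}$.*

*Proof.* By Lemma 3.2, it suffices to show that $\mathrm{cr}(G_\varphi)>\ell$. Suppose not, and take $U_t$ and $K_t$ from Lemma 3.3.

We construct, for each $t$, sets $\mathbb T_1,\dots,\mathbb T_{2a}$ of finite trees. The roots in $\mathbb T_j$ satisfy $p_j$ and no other $p_k$, agree on $U_t$, and take at least $2^{n-\ell}$ values. For $t=0$, chains of $n$ points without $q$ provide all values.

Given the sets for $t-1$, consider the trees whose root has the label $\{q,p_j\}$ and one subtree from each of $\mathbb T_1,\dots,\mathbb T_{2a}$. By Lemma 4.3 they take all $2^n$ values. Choose one tree for each value. Since $|K_t|\le\ell$, at least $2^{n-\ell}$ of the chosen trees agree on $K_t$. By Lemma 2.3 these agree on $U_t$, and they form the new $\mathbb T_j$.

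After the last step, one more application of the construction gives trees that take all $2^n$ values and have the same type. So $\varphi$ does not determine the first bit of the value, a contradiction. ∎

Every system of size $n$ has an equivalent formula with $2^{O(n)}$ subformulas [3, 18]. We thus obtain the following.

**Corollary 4.5.** *Vectorial form is exponentially more succinct than $\mathrm L_\mu$ over a fixed finite vocabulary, both in length and in number of subformulas. In the latter measure, the worst-case cost of removing it is $2^{\Theta(n)}$.*

**Remark 4.6.** Every system has an equivalent formula whose Fischer–Ladner closure has linear size [18]. So the exponential gap between closure size and number of subformulas persists when both are minimized over equivalent formulas.

### 4.3 An upper bound on length

Bekić's elimination gives long formulas because it copies a solution to every place where it is needed. We avoid this by letting a disjunction serve as a name for one of its own disjuncts. The resulting induction on edges resembles the one used for positional determinacy in [11].

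**Lemma 4.7.** *Let $v$ be a $\vee$-vertex of a system $\mathcal A$, with edges to $v'$ and $v''$. Obtain $\mathcal A'$ by redirecting the first edge to a new variable $Y$. If $\alpha$ defines $v'$ in $\mathcal A$ and $\beta$ defines $v''$ in $\mathcal A'$, then $\mu Y.(\alpha\vee\beta)$ defines $v$ in $\mathcal A$.*

*Dually, for a $\wedge$-vertex the formula is $\nu Y.(\alpha\wedge\beta)$.*

*Proof.* Fix a model and an interpretation of the other variables. Let $A$ and $B$ be the sets where $v'$ and $v''$ hold in $\mathcal A$, so that $v$ holds on $A\cup B$. Write $\beta(P)$ for the set defined by $\beta$ when $Y=P$.

By Lemma 2.1, $\beta(A)=B$. Every fixed point of $P\mapsto A\cup\beta(P)$ contains $A$, and hence, by monotonicity, contains $B$.

It remains to show that $\beta(A\cup B)\subseteq B$, for then the least fixed point is contained in $A\cup B$. Let $w\notin B$, and let Adam use in $\mathcal A'$ his winning strategy from $(v'',w)$ in $\mathcal A$. If the play takes the redirected edge from $(v,w')$, then this position is winning for him in $\mathcal A$. Hence $w'\notin A\cup B$, and he wins at $Y$. All other plays are plays of $\mathcal A$. ∎

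**Theorem 4.8.** *Every vertex of a system of size $n$ is defined by a formula of length at most $7(n+1)^{2n}$. If the system is guarded, the formula can be taken guarded.*

*Proof.* Call an edge *inner* if its target is not a leaf. Let $L(k)$ be the largest length needed for a vertex in a system with at most $n$ non-leaf vertices and at most $k$ inner edges. If $v$ is a leaf or has only leaves as successors, length $3$ suffices. In particular $L(0)\le3$.

Otherwise, among the non-leaf vertices reachable from $v$ by a nonempty path, choose $s$ of maximal priority. Let $v=v_0,\dots,v_r=s$ be a shortest nonempty path, so $r\le n$. We construct formulas $\theta_r,\dots,\theta_0$ defining $v_r,\dots,v_0$.

We obtain $\theta_r$ from Lemma 2.2. The system used there has fewer inner edges, so $\mathrm{sz}(\theta_r)\le L(k-1)+1$.

If $v_i$ is a skip or modal vertex, then $\theta_i$ is $\theta_{i+1}$, preceded by the modal operator if there is one. If $v_i$ is labelled $\vee$ or $\wedge$, we apply Lemma 4.7 to the edge from $v_i$ to $v_{i+1}$, with $\alpha=\theta_{i+1}$. The system $\mathcal A'$ has fewer inner edges, so this adds at most $L(k-1)+2$ to the length.

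Therefore $L(k)\le(n+1)(L(k-1)+2)$, which implies $L(k)+4\le(n+1)(L(k-1)+4)$. As there are at most $2n$ edges, the bound follows.

By construction, each branch of the resulting syntax tree follows a path of the system and carries the modal operators of that path. Between a binder and an occurrence of its variable, the path contains a cycle. In a guarded system it therefore contains a modal vertex. ∎

## 5 A two-point game for $\mathrm L_\mu$

For guarded formulas we use a game in the spirit of [14, 16]. The formula is fixed in advance, and each side consists of a single point.

**Definition 5.1.** Fix a model and the syntax tree with back edges of a well-named sentence $\psi$. Fix also positional winning strategies for Eve and Adam in the evaluation game. The *two-point game* has players S and D. A position is a triple $(v,w,w')$ such that $v$ holds at exactly one of the two points. We call that point Eve's and the other Adam's.

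- At a skip vertex, the play follows the only edge.
- At $\vee$ or $\Diamond$, S makes the move prescribed by Eve's strategy at her point.
- At $\wedge$ or $\Box$, S makes the move prescribed by Adam's strategy at his point.

At a modal vertex, S thereby moves one point to a successor. D answers by moving the other point to a successor of her choice. The play ends at a literal, or when D cannot answer.

**Lemma 5.2.**

1. *Every move leads to a position, and Eve's point stays on the same side.*
2. *The successor chosen by S has a type that no successor of the other point has.*
3. *Every play is finite.*

*Proof.* Let $v$ be labelled $\vee$ or $\Diamond$; the other choices are dual. The next vertex holds on Eve's side, because her strategy is winning. Since $v$ fails at Adam's point, the next vertex fails there in the case of $\vee$, and at every successor in the case of $\Diamond$. This proves (1) and (2).

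An infinite play would give two plays of the evaluation game, one following Eve's winning strategy and one following Adam's. They pass through the same vertices, so they have the same winner. This is impossible. ∎

## 6 Succinctness of $\mathrm L_\mu$ over guarded $\mathrm L_\mu$

Let $g:\{0,1\}^m\to\{0,1\}$ be monotone and non-constant. Write $\mathrm{mL}(g)$ for the least number of leaves in a monotone Boolean formula for $g$.

We use the theorem of Karchmer and Wigderson [16] in the following form. Suppose that Alice knows $x\in g^{-1}(1)$ and Bob knows $y\in g^{-1}(0)$. Any deterministic protocol that always outputs an index $i$ with $x_i=1$ and $y_i=0$ has at least $\mathrm{mL}(g)$ different transcripts.

### 6.1 A property of pointed models

Take a monotone circuit for $g$ with binary gates, numbered $1,\dots,s$ in topological order. The first $m$ gates are the inputs, and gate $s$ is the output.

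Let $\Phi=\{p,q\}$. Give the inputs distinct binary codes of length $c=\lceil\log m\rceil+1$, all starting with $1$. For input $i$, let
$$\kappa_i=l_1\wedge\Diamond(l_2\wedge\cdots\wedge\Diamond l_c),$$
where $l_t$ is $q$ or $\neg q$ according to bit $t$ of the code. Put
$$\gamma_i=\Diamond\big(\Diamond\kappa_i\wedge\Diamond(\neg q\wedge X)\big)\qquad(i\le m).$$
If gate $t>m$ applies $\circ\in\{\vee,\wedge\}$ to gates $t'$ and $t''$, put $\gamma_t=Y_{t'}\circ Y_{t''}$. Finally, define
$$\chi_{s+1}=\Box Y_s,\qquad \chi_t=\nu Y_t.\big((p\wedge\gamma_t)\vee(\neg p\wedge\chi_{t+1})\big),\qquad \varphi_g=\nu X.\Diamond\chi_1.$$

The sentence $\varphi_g$ has length $O(s+m\log m)$. At a point without $p$, the evaluation of $\chi_1$ passes through the binders of all the $Y_t$ and reaches $\Box Y_s$. At a point with $p$, the variable $Y_t$ evaluates gate $t$ by means of unguarded references to earlier gates.

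### 6.2 Construction of a model

Fix $N\geq 1$ and let $J=2^N+N$. We define a finite model. Below, $x$ ranges over $g^{-1}(1)$, $y$ over $g^{-1}(0)$ and $z$ over $\{0,1\}^m$.

| Point | Successors |
|---|---|
| $T$ | $A$ and all $B_{y,j}$ with $j<J$ |
| $F_j$, for $0\le j\le J$ | all $B_{y,j'}$ with $j'<j$ |
| $A$ | all $C_{x,J}$ |
| $B_{y,j}$, for $0\le j<J$ | all $C_{x,J}$, and $C_{y,j}$ |
| $C_{z,j}$, for $0\le j\le J$ | for each $i$: $P_{i,T}$ if $z_i=1$, and $P_{i,F_j}$ if $z_i=0$ |
| $P_{i,Q}$, for $Q\in\{T,F_0,\dots,F_J\}$ | $Q$ and $I_i$ |

Here $I_i$ is the first point of a chain that spells the code of $i$ with the symbol $q$. The points $C_{z,j}$ have the label $\{p\}$. All other points in the first column have the empty label.

**Lemma 6.1.** *The sentence $\varphi_g$ holds at $T$ and fails at every $F_j$.*

*Proof.* At $C_{z,j}$, the formula $\gamma_i$ says that $X$ holds at $T$ if $z_i=1$, and that $X$ holds at $F_j$ if $z_i=0$.

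From $T$, Eve moves to $A$, and Adam chooses some $C_{x,J}$. She keeps the play on gates that are true on $x$ until it reaches an input with $x_i=1$, and so returns to $T$. She wins all infinite plays, since only $\nu$ occurs.

From $F_j$, Eve is stuck or moves to some $B_{y,j'}$ with $j'<j$. Adam chooses $C_{y,j'}$ and keeps the play on gates that are false on $y$. The play then reaches $X$ at $F_{j'}$, and he wins by induction on $j$. ∎

Now let $\psi$ be any well-named sentence of length $N$. Types refer to its syntax tree with back edges, so there are at most $2^N$ of them. Let $\Theta_j$ be the set of types of the successors of $F_j$.

**Lemma 6.2.** *If $2^N\le j\le J$, then $\Theta_j=\Theta_J$, and $F_j$ has the same type as $F_J$.*

*Proof.* The sets $\Theta_j$ increase with $j$, so $\Theta_j=\Theta_{j+1}$ for some $j\le2^N$. We show that such an equality persists. Let $\Theta_j=\Theta_{j+1}$ and $j+2\le J$.

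By Lemma 2.3, $F_j$ and $F_{j+1}$ have the same type. By the same lemma, so do $P_{i,F_j}$ and $P_{i,F_{j+1}}$, then $C_{y,j}$ and $C_{y,j+1}$, and finally $B_{y,j}$ and $B_{y,j+1}$. Hence $\Theta_{j+2}=\Theta_{j+1}$. The claim about $F_j$ follows from Lemma 2.3. ∎

### 6.3 Protocols and strategies in the two-point game

Call a position *regular of index $j$* if its points are $T$ and $F_j$, in either order, and $2^N<j\le J$. From such a position, D can play a *round* with parameters $x$ and $y$. It consists of four modal moves, each preceded by some non-modal moves. Lemma 5.2(2) restricts the choices of S as follows.

1. Every successor of $F_j$ is a successor of $T$. By Lemma 6.2, every successor of $T$ other than $A$ has a type in $\Theta_j$. So S chooses $A$, and D answers $B_{y,j-1}$.
2. All successors except $C_{y,j-1}$ are common to the two points. So S chooses $C_{y,j-1}$, and D answers $C_{x,J}$.
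3. S chooses a point $P_{i,Q}$ on one side. D answers with the successor on the other side that has the same $i$.
4. The successor $I_i$ is common to both points. So S chooses the other successor, and D does the same.

The two points always have equal labels, so no literal is reached. The non-modal phases are finite by Lemma 5.2(3). Thus the round is completed.

The side that started at $T$ ends at $T$ if $x_i=1$, and at $F_J$ otherwise. The other side ends at $T$ if $y_i=1$, and at $F_{j-1}$ otherwise. The final points have different types, whereas $F_J$ and $F_{j-1}$ have the same type. Hence $x_i\ne y_i$, and there are two possible outcomes:

- The round is *positive* if $x_i=1$ and $y_i=0$. It ends at $T$ and $F_{j-1}$.
- The round is *negative* if $x_i=0$ and $y_i=1$. It ends at $F_J$ and $T$.

**Lemma 6.3.** *Suppose that $\mathrm{mL}(g)>m(N+1)^5$. From every regular position, D can choose $x$ and $y$ so that the round is negative or uses at least five back edges.*

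*Proof.* Fix the position, and suppose that all its rounds are positive and use at most four back edges.

Alice, knowing $x$, follows the side that starts at $T$. Bob, knowing $y$, follows the other side. Each choice of S is prescribed by a positional strategy at one of the two points, and the current vertex determines at which one. So the player following that side can announce the choice. They announce the choices at $\vee$ and $\wedge$, and the index $i$ in the third modal move. The other modal moves are forced. Since the round is positive, $i$ is a correct output.

The transcript is determined by $i$ and the path taken in the syntax tree. Between back edges, this path descends in a tree. It is therefore determined by the sources of its at most four back edges and by its last vertex. So there are at most $m(N+1)^5$ transcripts, contrary to the theorem of Karchmer and Wigderson. ∎

**Theorem 6.4.** *If a guarded sentence $\psi$ of length $N$ is equivalent to $\varphi_g$ on finite models, then $\mathrm{mL}(g)\le m(N+1)^5$.*

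*Proof.* We may assume that $\psi$ is well-named. Suppose that the inequality fails. By Lemma 6.1, $(\psi,T,F_J)$ is a regular position. Let D play round after round according to Lemma 6.3.

Let the *depth* of a vertex be the number of modal vertices strictly above it in the syntax tree. A round increases the depth by one in each of its four modal moves. Since $\psi$ is guarded, each back edge decreases it by at least one. So each positive round played by D decreases the depth, and there are fewer than $N$ consecutive positive rounds.

A positive round lowers the index by one, and a negative round resets it to $J$. Thus the index stays above $J-N=2^N$, and every round ends in a regular position. D can therefore continue forever, contradicting Lemma 5.2(3). ∎

It remains to choose $g$. The following separation comes from de Rezende et al. [6]. We spell out the parameters.

**Lemma 6.5.** *There are monotone functions $g_n$ with monotone circuits of size $O(n\log^3n)$, inputs included, such that $\mathrm{mL}(g_n)\ge2^{\Omega(n/\log n)}$.*

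*Proof.* Take an acyclic graph with $O(n)$ vertices, indegree at most two, one sink, and pebbling price $\Omega(n/\log n)$ [20]. Its pebbling formula says that each vertex is true if all its predecessors are true, and that the sink is false.

By [6], the Nullstellensatz degree $\Delta$ of this formula equals the reversible pebbling price, so $\Delta=\Omega(n/\log n)$. The lifting theorem of [6] says that finding a falsified clause takes $\Omega(\Delta)$ bits of communication when each variable is encoded by a gadget whose rank is at least a sufficiently large constant times $n/\Delta$.

We use the index gadget of rank $k=O(\log n)$. For each vertex, Alice holds an index in $\{1,\dots,k\}$ and Bob holds a $k$-bit string. The truth value of the vertex is the indexed bit.

The function $g_n$ has an input for each vertex $v$ and each assignment of indices to $v$ and its predecessors. A pair $(v,i)$ is *derivable* if some input for $v$ is $1$, assigns $i$ to $v$, and makes all the predecessors derivable with their assigned indices. Let $g_n=1$ if the sink is derivable with some index. This gives a monotone circuit of size $O(nk^3)$.

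Alice sets to $1$ exactly the inputs that agree with her indices. Bob sets to $0$ exactly the inputs under whose indices all predecessors of $v$ are true, and $v$ is false or is the sink. Then $g_n$ is $1$ for Alice. It is $0$ for Bob, since only true pairs outside the sink are derivable for him.

An input that is $1$ for Alice and $0$ for Bob reveals a falsified clause after $O(\log k)$ further bits. So $g_n$ has monotone depth $\Omega(n/\log n)$ by [16]. The size bound follows because monotone formulas can be balanced to logarithmic depth [24]. ∎

The sentence $\varphi_{g_n}$ has length $O(n\log^4n)$. By Theorem 6.4, its guarded equivalents have length $2^{\Omega(n/\log n)}$. Expressing this in terms of the length gives the following.

**Corollary 6.6.** *There are sentences of length $O(n)$, with two proposition symbols and only greatest fixed points, all of whose guarded equivalents have length $2^{\Omega(n/\log^5n)}$.*

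### 6.4 Upper bounds for guarded form

Every sentence of length $n$ is equivalent to a guarded *system* of size $O(n^2)$, by Seidl and Neumann [22] and Kupke, Marti and Venema [18]. Theorem 4.8 turns this system back into a guarded formula.

**Corollary 6.7.** *Every sentence of length $n$ has a guarded equivalent of length $2^{O(n^2\log n)}$.*

When subformulas are shared, cycle rank gives a much better bound. A *guarded solution* of a system is a family of guarded formulas $\theta_v$, one for each vertex $v$, such that:

- $\theta_v$ defines $v$;
- the family is well-named as a whole;
- a free variable occurs in $\theta_v$ outside all modal operators only if its leaf is reachable from $v$ along a path without modal vertices.

The *cost* of the solution is the number of distinct non-atomic subformulas in the family.

**Lemma 6.8.** *A system with $n$ non-leaf vertices, cycle rank at most $r$ and priorities below $d$ has a guarded solution of cost at most $n(2d+1)^r$.*

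*Proof.* We first observe that solutions can be combined. Suppose that we have formulas for the targets of all edges leaving a set $C$ of vertices. Redirect these edges to new variables, solve the resulting system with fresh bound variables, and substitute the available formulas. The result is correct by Lemma 2.1, and the three conditions are preserved. Since the same substitution is applied throughout, costs add.

We use induction on $r$. By the observation, it suffices to treat one component $C$ whose outgoing edges lead to leaves. If $C$ has no cycle, it is one vertex and costs at most $1$. Otherwise let $y$ be a pivot, with priority $p_0$.

Form a new system with a start vertex $(y,0,p_0)$ and vertices $(u,f,p)$, where $u\in C-y$, $f\in\{0,1\}$ and $p<d$. Labels and priorities are those of the first coordinate. The flag $f$ records whether a modal move has occurred since $y$, and $p$ records the highest priority seen since $y$.

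Consider an edge from $u$ to $u'$. Let $f'=1$ if $f=1$ or $u$ is modal, and $f'=0$ otherwise. The corresponding edge from $(u,f,p)$ leads:

- to $(u',f',p')$ if $u'\in C-y$, where $p'$ is the maximum of $p$ and the priority of $u'$;
- to a new variable $Z_p$ if $u'=y$ and $f'=1$;
- to $\top$ or $\bot$, according as $p$ is even or odd, if $u'=y$ and $f'=0$;
- to $u'$ if it is a leaf.

Both $f$ and $p$ are constant on cycles, and the start vertex lies on none. So each component with a cycle is isomorphic to a subgraph of $C-y$, and the new system has cycle rank at most $r-1$. Solve it by induction, and let $\theta$ be the formula for the start vertex. Put
$$\theta_y=\eta_{d-1}Z_{d-1}.\cdots\eta_0Z_0.\,\theta,$$
where $\eta_p$ is $\nu$ for even $p$ and $\mu$ for odd $p$. Every path to $Z_p$ passes a modal vertex, so $\theta_y$ is guarded. The condition on free variables holds because paths of the new system project to paths of the old one.

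By $d$ applications of Lemma 2.2, $\theta_y$ describes the following game. The players play in the new system and restart whenever some $Z_p$ is reached. A play with infinitely many restarts is decided by the parity of the largest $p$ that occurs infinitely often.

A positional winning strategy from $(y,w)$ in the old system, for either player, also wins this game. A play that avoids the new constants has the same winner as its projection. A play that reaches a new constant has closed a cycle through a position $(y,w')$ with highest priority $p$. The opponent could repeat this cycle forever, so $p$ has the parity of the strategy's owner. Thus $\theta_y$ defines $y$.

Finally, solve $C-y$ by induction, with a variable in place of $y$, and substitute $\theta_y$. The total cost is at most
$$d+\big(2d(|C|-1)+1\big)(2d+1)^{r-1}+(|C|-1)(2d+1)^{r-1}\le|C|(2d+1)^r.\qquad∎$$

**Theorem 6.9.** *A well-named sentence with $n$ subformulas and alternation depth $k$ has a guarded well-named equivalent with $n^{O(\log(k+2))}$ subformulas.*

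*Proof.* Apply Lemma 6.8 to the graph of the sentence, with $d=k+2$. By Lemma 3.2, we may take $r\le1+\log n$. The number of atomic subformulas is at most one more than twice the cost. ∎

**Remark 6.10.** The sentences of Corollary 6.6 thus have guarded equivalents with polynomially many subformulas. For guarded transformation, the choice of size measure decides between a polynomial and an exponential answer on these sentences.

## 7 Conclusion

We have answered negatively the two questions with which Hella and Vilander close their paper. Vectorial form is exponentially more succinct than $\mathrm L_\mu$, and $\mathrm L_\mu$ is, up to a polylogarithmic factor in the exponent, exponentially more succinct than its guarded fragment. For vectorial form the result also holds with shared subformulas. There the cost is $2^{\Theta(n)}$, and the number of binders in Bekić's elimination cannot be reduced at all in the worst case.

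Some gaps remain. In length, the cost of removing vectorial form lies between $2^{\Omega(n)}$ and $2^{O(n\log n)}$, and that of guarded transformation between $2^{\Omega(n/\log^5n)}$ and $2^{O(n^2\log n)}$. With shared subformulas, guarded transformation is polynomial for fixed alternation depth and quasi-polynomial in general. We have not determined whether it is polynomial for unbounded alternation depth.
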